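\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Zp}{\mathbf{Z}_{(p)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hO}{\widehat{\mathcal{O}}_F}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
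\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Prescribed constant terms]{Hilbert Modular Forms with Prescribed Constant Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silliman proved that, in large weight, the map sending a Hilbert modular form to its constant terms at the $p$-unramified cusps is surjective over any $\Zp$-algebra, and stays surjective on the forms of any given nebentype. We give a short proof by a calculation with $q$-expansions. It starts from an Eisenstein series of weight $4$ and a theta series of weight $1$, and removes denominators using the congruence $T_p(f^p)\equiv f \pmod p$. This replaces the minimal compactification, the ampleness of the Hodge bundle, and Serre vanishing. The proof also shows that the constant term map has a section over $\Zp$ which commutes with the diamond operators.
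\end{abstract}

\maketitle

\section{Introduction}

\subsection{Constant terms and Ribet's method}
In Ribet's method \cite{ribet}, one turns an Eisenstein series into a cusp form by subtracting an integral modular form with the same constant terms. The Eisenstein series and the cusp form are then congruent modulo an $L$-value, provided that integral forms with arbitrary constant terms exist. For the main conjecture over totally real fields \cite{wiles}, such forms were supplied by Chai \cite[\S4.5]{chai}. The work of Dasgupta and Kakde on the Brumer--Stark conjecture \cite{dk}, \cite{dk2} needs them with group ring coefficients, and with control at every $p$-unramified cusp. Their existence is the main theorem of Silliman \cite{sil}. For ordinary $\Lambda$-adic forms, with $p$ odd and unramified, there is a related exact sequence due to Shih \cite{shih}.

Chai and Silliman both realize the cusps as disjoint sections of a projective scheme over which the Hodge bundle is ample, and then apply Serre vanishing. The purpose of this paper is to construct the required forms directly.

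\subsection{Statement of results}
Let $F$ be a totally real field, $\fn\subset\cO_F$ a non-zero ideal, and $p$ any prime. Write $G^+_\fn$ for the narrow ray class group of conductor $\fn$. For a $\Zp$-module $B$, let $M_k(\fn,B)$ be the module of Hilbert modular forms for $\GL_2/F$ of parallel weight $k$ and level $\Gamma_1(\fn)$ with coefficients in $B$. Let $C_{p,k}(B)$ be the module of constant terms at the admissible $p$-unramified cusps. The definitions are recalled in \S\ref{ss:cusps} and \S\ref{ss:qexp}. The group $G^+_\fn$ acts on both modules by diamond operators, and there is an equivariant map
\[ \const_p\colon M_k(\fn,B)\longrightarrow C_{p,k}(B). \]

In \S\ref{ss:surj}, we prove:

\begin{ithm}\label{t:main}
There is an integer $k_0$, depending only on $F$, $\fn$ and $p$, such that the following hold for all $k\ge k_0$.
\begin{enumerate}
\item The map $\const_p\colon M_k(\fn,\Zp)\to C_{p,k}(\Zp)$ has a $\Zp[G^+_\fn]$-linear section.
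\item For every $\Zp$-algebra $R$, every $R$-module $B$, and every character $\psi\colon G^+_\fn\to R^*$, the maps
\[ M_k(\fn,B)\to C_{p,k}(B),\qquad M_k(\fn,B)^\psi\to C_{p,k}(B)^\psi \]
are surjective.
\end{enumerate}
\end{ithm}

Part (2) is Silliman's theorem \cite[Theorem 1 and \S8.2]{sil}, and it follows formally from part (1). Our argument differs from his in three ways. (1) It constructs no compactification and uses no cohomology. (2) It works at an auxiliary level. Surjectivity need not survive taking invariants under a group of order divisible by $p$, which is why \cite{sil} works on stacks, but an equivariant section does survive. (3) It gives a single weight bound (\ref{e:bound}) for all $R$, $B$ and $\psi$.

\subsection{Exposition}
The idea is as follows. Clearing the denominators of an Eisenstein series gives an integral form $g$ with constant term $p^e$ at one cusp and $0$ at the others. If $e\ge1$, then $g^p$ has far more divisibility at the cusps than is needed, and so it is visibly congruent modulo $p$ to a form $s$ with no constant terms. The Hecke operator at $p$ undoes the $p$-th power modulo $p$, so $g$ itself is congruent to $T_p s$, which again has no constant terms. After matching the weights with a theta series, we subtract and divide by $p$. This lowers $e$ by one. A second use of the same congruence makes the resulting form invariant under the stabilizer of the cusp.

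We quote three standard results: the $q$-expansion principle (Theorem \ref{t:qexp}), the transformation law of a binary theta series, and the values of an Eisenstein series at the cusps (\S\ref{ss:theta}). The first is the only input from algebraic geometry. Its usual proof involves the toroidal compactification, but we need only its statement, which already underlies the passage between algebraic and classical forms in \cite{sil} and \cite{dk}. From \cite{sil} we take only definitions.

The congruence $T_p(f^p)\equiv f$ is classical; see Serre \cite[\S2]{serre}. Our use of it is analogous to the proof that an ideal preserved by a Frobenius splitting is radical, in the theory of Mehta and Ramanathan \cite{mr}. Theta series were used as a source of Hilbert modular forms with unit constant term by Hida \cite[Lemma 1.4.2]{wilesrep}.

\medskip
\noindent\textbf{Notation.}
Let $n=[F:\Q]$, let $\fd$ be the different, and let $\Nm$ be the norm to $\Q$. A superscript $+$ indicates totally positive elements, or matrices with totally positive determinant. We write $\A$ for the \emph{finite} adeles of $F$ and $|\cdot|$ for the norm on $\A^*$, so that $|\alpha|=|\Nm\alpha|_\infty^{-1}$ for $\alpha\in F^*$. Put
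\[ m(y)=\smat{y}{0}{0}{1},\qquad u(b)=\smat{1}{b}{0}{1}. \]
The subgroup $K_1(\fn)\subset\GL_2(\hO)$ consists of the matrices with bottom row congruent to $(0,1)$ modulo $\fn$, and $K(N)$ is the principal congruence subgroup of level $N$. Finally, $\fP$ is the $p$-part of $\fn$.

\section{Analytic Hilbert modular forms}

\subsection{Adelic forms and $q$-expansions}
Let $K\subset\GL_2(\hO)$ be an open subgroup and let $k\ge1$. The space $M_k(K,\C)$ consists of the functions $f(x,z)$ on $\GL_2(\A)/K\times\cH^n$ that are holomorphic in $z$ (and at the cusps, if $F=\Q$) and satisfy
\begin{equation}\label{e:mod}
f(\gamma x,\gamma z)=\Nm(cz+d)^k f(x,z),\qquad \gamma=\smat{a}{b}{c}{d}\in\GL_2^+(F).
\end{equation}
The double cosets $\GL_2^+(F)xK$ are the \textbf{components}. By strong approximation, the determinant identifies them with $F^+\backslash\A^*/\det K$. To give $f$ on the component of $x$ is to give a classical form $f(x,\cdot)$ for the group $\GL_2^+(F)\cap xKx^{-1}$.

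For $x=\smat{y_1}{*}{0}{y_2}\kappa$ with $\kappa\in\GL_2(\hO)$, put $\|x\|=|y_2|$. The \textbf{normalized $q$-expansion} of $f$ at $x$ is
\[ f[x]:=\|x\|^k f(x,z)=\sum_{\xi\in F^+\cup\{0\}}c_\xi(f,x)\,q^\xi,\qquad q^\xi=e^{2\pi i\tr(\xi z)}. \]
The exponents that occur lie in a lattice, and $(fg)[x]=f[x]\,g[x]$.

Let $\mathbf e$ be the continuous character of $\A$ with $\mathbf e(b)=e^{-2\pi i\tr b}$ for $b\in F$. The largest fractional ideal of $F_v$ on which it is trivial is $\fd_v^{-1}$. From (\ref{e:mod}) and the density of $F$ in $\A$, we obtain
\begin{align}
c_\xi(f,u(b)x)&=\mathbf e(\xi b)\,c_\xi(f,x) && (b\in\A),\label{e:unip}\\
c_\xi(f,\diag(a,d)x)&=\sgn(\Nm d)^k\,c_{\xi a/d}(f,x) && (a,d\in F^*,\ ad\in F^+).\label{e:diag}
\end{align}

\subsection{Auxiliary level and diamond operators}\label{ss:level}
Choose integral ideals $\fb_\lambda$, prime to $p$, representing the narrow ideal classes. Choose $y_\lambda\in\A^*$ generating $\fb_\lambda\fd^{-1}$, and put $x_\lambda=m(y_\lambda)$. Let $\ell=3$ if $p\ne3$, and $\ell=4$ if $p=3$. Fix a positive integer $N$, prime to $p$, such that:
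\begin{itemize}
\item $N$ is divisible by $\fn\fP^{-1}$ and by every $\ell\fb_\lambda$;
\item every unit of $\cO_F$ congruent to $1$ modulo $N$ is a square.
\end{itemize}
To ensure the second condition, choose for each non-trivial class in $\cO_F^*/(\cO_F^*)^2$ a prime not dividing $2p$ modulo which that class is a non-square, and let $N$ be divisible by these primes.

Fix a power $r>1$ of $p$ with $r\equiv1\pmod N$, and put $\cO=\Zp[\mu_N]\subset\C$. Then $a^r\equiv a\pmod{p\cO}$ for all $a\in\cO$, every element of $1+p\cO$ is a unit, and $\cO[1/p]$ is a field.

We work at the level $K'=K_1(\fP)\cap K(N)$, which is contained in $K_1(\fn)$. It is normal in the group $J=\A^*\cdot K_1(\fP)$, where $\A^*$ is embedded as the scalar matrices. The group $J$ acts on $M_k(K',\C)$ by $(hf)(x,z)=\|h\|^kf(xh,z)$, that is,
\begin{equation}\label{e:action}
(hf)[x]=f[xh].
\end{equation}
This action respects products and factors through the finite group $\Delta=J/F^+K'$. On the subspace $M_k(K_1(\fn),\C)$, the subgroup $\A^*$ acts through $G^+_\fn$ by the \textbf{diamond operators}.

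\subsection{Cusps and constant terms}\label{ss:cusps}
Let $K$ be $K'$ or $K_1(\fn)$, and let $\mathcal B^+\subset\GL_2^+(F)$ be the upper triangular subgroup. The \textbf{cusps} of level $K$ are the finitely many double cosets $[x]=\mathcal B^+u(\A)xK$. A cusp is \textbf{$p$-unramified} if its image at level $K_1(\fP)$ is the translate of a cusp at infinity $[m(y)]$ by a diamond operator. Equivalently, it has a representative in
\[ X=m(\A^*)\cdot J. \]
The group $\Delta$ permutes the $p$-unramified cusps of level $K'$ by right multiplication. Every orbit contains some $[x_\lambda]$, because each $y\in\A^*$ lies in some $F^+y_\lambda\hO^*$, and $m(\hO^*)\subset J$.

Let $C_k(K)$ be the module of $\cO$-valued functions $\phi$ on the union $u(\A)X$ of the $p$-unramified cusps that satisfy
\begin{equation}\label{e:law}
\phi(\gamma u(b)x\kappa)=\sgn(\Nm d)^k\phi(x)\qquad
\bigl(\gamma=\smat{*}{*}{0}{d}\in\mathcal B^+,\ b\in\A,\ \kappa\in K\bigr).
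\end{equation}
A cusp is \textbf{admissible} if (\ref{e:law}) does not force $\phi$ to vanish on it. Thus $C_k(K)$ is free, with one generator for each admissible $p$-unramified cusp. The group $\Delta$ acts on $C_k(K')$ by right translation, and the $K_1(\fn)$-invariants form the module
\[ C_{p,k}(\cO):=C_k(K_1(\fn)). \]
By (\ref{e:unip}) and (\ref{e:diag}), the function $\const(f)\colon x\mapsto c_0(f,x)$ on $u(\A)X$ satisfies (\ref{e:law}). These are the normalized constant terms of \cite[\S4]{sil}; the number $\|x\|$ is the norm of the ideal called $\mathfrak a$ there.

\section{Integral Hilbert modular forms}

\subsection{The $q$-expansion principle}\label{ss:qexp}

\begin{definition}
Let $A_k$ be the module of $f\in M_k(K',\C)$ such that $f[x]$ has coefficients in $\cO$ for all $x\in X$. For $f\in A_k$ and $g\in A_{k'}$, of possibly different weights, write $f\equiv g$ if $f[x]$ and $g[x]$ are congruent modulo $p\cO$ for all $x\in X$.
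\end{definition}

We have $A_kA_{k'}\subset A_{k+k'}$. By (\ref{e:action}), $\Delta$ preserves each $A_k$ and the relation $\equiv$, and the map $\const\colon A_k\to C_k(K')$ is $\Delta$-equivariant. If $f\equiv g$ and the weights are equal, then $(f-g)/p\in A_k$.

For a $\Zp$-module $B$, the module $M_k(\fn,B)$ consists of the sections of $\omega^{\otimes k}\otimes B$ on the Hilbert moduli stack of level $\Gamma_1(\fn)$, where $\omega$ is the Hodge bundle \cite[\S6]{sil}. We need only two formal properties of this definition. First, there is a natural map
\begin{equation}\label{e:bc}
M_k(\fn,\Zp)\otimes B\longrightarrow M_k(\fn,B),
\end{equation}
which respects diamond operators and constant terms and is an isomorphism for $B=\cO$. Second, $C_{p,k}(B)=C_{p,k}(\Zp)\otimes B$. Here $C_{p,k}(\Zp)$ is the Galois descent of $C_{p,k}(\cO)$, since the individual $p$-unramified cusps may be rational only over the \'etale extension $\cO$ of $\Zp$. When they are rational over $R$ and $B$ is an $R$-module, as in \cite[\S8.2]{sil}, $C_{p,k}(B)$ is a sum of copies of $B$ indexed by the admissible ones.

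The comparison with classical forms is the following.

\begin{theorem}[\cite{rap}, \cite{dr}, \cite{katz}, \cite{dp}]\label{t:qexp}\
\begin{enumerate}
\item $A_k$ spans $M_k(K',\C)$ over $\C$.
\item Let $f\in M_k(K(N),\C)$. If every component contains an element $m(y)$ such that $f[m(y)]$ has coefficients in $\cO$, then $f\in A_k$.
\item $M_k(\fn,\cO)$ is the set of $f\in M_k(K_1(\fn),\C)$ such that every $f[m(y)]$ has coefficients in $\cO$.
\end{enumerate}
\end{theorem}

Part (1) expresses that the moduli problem with full level $N$ structure and $\mu_\fP$-structure is defined over $\cO$, as are its Tate objects at the $p$-unramified cusps, and that algebraic and analytic $q$-expansions agree. Parts (2) and (3) are the $q$-expansion principle \cite[Theorem 6.7]{rap}, \cite[\S5]{dr}; for primes ramified in $F$, see also \cite{dp}.

\subsection{A theta series and an Eisenstein series}\label{ss:theta}

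\begin{lemma}\label{l:theta}
There is a form $\Theta\in A_1$ with $c_0(\Theta,x_\lambda)=1$ for every $\lambda$.
\end{lemma}

\begin{proof}
Let $Q(s,t)=s^2+st+t^2$ if $\ell=3$, and $Q(s,t)=s^2+t^2$ if $\ell=4$. By the transformation law for theta series \cite{eichler}, the series $\theta=\sum_{s,t\in\cO_F}q^{Q(s,t)}$ is a modular form of weight $1$ for the group
\[ \Gamma_\theta=\left\{\smat{a}{b}{c}{d}\in\SL_2(F): a\in\cO_F,\ b\in\fd^{-1},\ c\in\ell\fd,\ d\in1+\ell\cO_F\right\}. \]
Rescaling $(s,t)$ shows that $\theta(\eta^2z)=\theta(z)$ for every unit $\eta$.

Let $\gamma\in\GL_2^+(F)\cap x_\lambda K(N)x_\lambda^{-1}$. Its determinant is a unit congruent to $1$ modulo $N$, so it equals $\eta^2$ for some unit $\eta$. Its entries satisfy $a,d\in1+N\cO_F$, $b\in N\fb_\lambda\fd^{-1}$ and $c\in N\fb_\lambda^{-1}\fd\subset\ell\fd$. Hence $\gamma\in\Gamma_\theta\, m(\eta^2)$, and $\theta$ is modular under $\gamma$.

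The $x_\lambda$ lie in distinct components. We may therefore define $\Theta\in M_1(K(N),\C)$ by setting $\Theta(x_\lambda,z)=\theta(z)$ for all $\lambda$, and $\Theta=0$ on the remaining components. By Theorem \ref{t:qexp}(2), $\Theta\in A_1$.
\end{proof}

A form $f\in M_k(K',\C)$ is \textbf{concentrated at $x_\lambda$} if its constant term vanishes at every $p$-unramified cusp of level $K'$ other than $[x_\lambda]$. This property is preserved under multiplication by any form.

\begin{lemma}\label{l:eis}
There is an integer $e\ge0$ such that, for each $\lambda$, some $g\in A_4$ is concentrated at $x_\lambda$ and has $c_0(g,x_\lambda)=p^e$.
\end{lemma}

\begin{proof}
Let $\Gamma=\GL_2^+(F)\cap x_\lambda K'x_\lambda^{-1}$. The Eisenstein series
\[ \sum_{\gamma\in(\Gamma\cap\mathcal B^+)\backslash\Gamma}\Nm(cz+d)^{-4} \]
has constant term $1$ at $\infty$ and $0$ at the other cusps of $\Gamma$ \cite[Ch.~I, \S5]{freitag}. Extend it by zero to a form $E\in M_4(K',\C)$. By Theorem \ref{t:qexp}(1), the element $\const(E)\in C_4(K')$ lies in the $\C$-span of $\const(A_4)$. By linear algebra, it lies in the span over the field $\cO[1/p]$. Hence $p^e\const(E)\in\const(A_4)$ for all large $e$.
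\end{proof}

\subsection{Hecke operators at $p$}

\begin{lemma}\label{l:frob}
For each $k\ge1$ there is an $\cO$-linear operator $T\colon A_k\to A_k$ such that:
\begin{enumerate}
\item $T$ commutes with $\Delta$;
\item if $\const(f)=0$, then $\const(Tf)=0$;
\item $T(f^r)\equiv f$ for all $f\in A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a place $v\mid p$ with uniformizer $\varpi_v$, let $\iota_v=1$ if $v\nmid\fn$ and $\iota_v=0$ otherwise. The usual Hecke operator on $M_k(K',\C)$ is
\[ (T_vf)(x,z)=\frac1{\Nm v}\Bigl(\sum_{b\in\cO_{F,v}/\varpi_v}f\bigl(x\smat{\varpi_v}{b}{0}{1},z\bigr)+\iota_v f\bigl(x\smat{1}{0}{0}{\varpi_v},z\bigr)\Bigr). \]
It commutes with $J$, since $J$ is generated by $K'$, the scalars, and elements that are trivial above $p$. As $X=m(\A^*)J$, it therefore suffices by (\ref{e:action}) to examine $q$-expansions at the points $m(y)$.

Since $u(\cO_{F,v})\subset K'$, formula (\ref{e:unip}) gives, for every form $f$ of level $K'$,
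\begin{equation}\label{e:supp}
c_\xi(f,m(y))=0\quad\text{unless}\quad \xi y_v\in\fd_v^{-1}.
\end{equation}
Suppose that $\xi y_v\in\fd_v^{-1}$. We have $m(y)\smat{\varpi_v}{b}{0}{1}=u(yb)m(y\varpi_v)$ and $\|\diag(y,\varpi_v)\|=\Nm v^{-1}$, so (\ref{e:unip}) gives
\begin{equation}\label{e:hecke}
c_\xi(T_vf,m(y))=c_\xi(f,m(y\varpi_v))+\iota_v\,\Nm v^{k-1}\,c_\xi(f,\diag(y,\varpi_v)).
\end{equation}
Both matrices on the right lie in $X$. Thus $T_v$ preserves $A_k$ and the kernel of $\const$. Put $T=\prod_{v\mid p}T_v^{\ord_v(r)}$. Then (1) and (2) hold.

For (3), we compare the coefficients of $q^\xi$ at $m(y)$. By (\ref{e:supp}), both vanish unless $\xi y_v\in\fd_v^{-1}$ for all $v\mid p$, so assume this. The form $f^r$ has weight at least $2$, so the last term of (\ref{e:hecke}) is divisible by $p$ at each application of a $T_v$. Hence
\[ c_\xi(T(f^r),m(y))\equiv c_\xi(f^r,m(y\varpi))\pmod p,\qquad \varpi=\prod_{v\mid p}\varpi_v^{\ord_v(r)}. \]
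The idele $\varpi/r$ lies in $\hO^*$ and is congruent to $1$ modulo $N$, so $m(\varpi/r)\in K'$. By (\ref{e:diag}), it follows that
\[ c_\xi(f^r,m(y\varpi))=c_\xi(f^r,m(r)m(y))=c_{r\xi}(f^r,m(y)). \]
Finally, $(\sum a_\xi q^\xi)^r\equiv\sum a_\xi^rq^{r\xi}\equiv\sum a_\xi q^{r\xi}\pmod p$ when the $a_\xi$ lie in $\cO$. So the last coefficient is congruent to $c_\xi(f,m(y))$.
\end{proof}

\section{Main results}

In \S\ref{ss:sep} and \S\ref{ss:inv} we fix $\lambda$. We write $c(f)=c_0(f,x_\lambda)$, and ``concentrated'' means concentrated at $x_\lambda$. The functional $c$ is multiplicative, and $c(\Theta)=1$.

\subsection{Separating the cusps}\label{ss:sep}

\begin{prop}\label{p:sep}
There is a concentrated form $g\in A_{4(r+1)^e}$ with $c(g)=1$.
\end{prop}

\begin{proof}
Suppose that $g\in A_k$ is concentrated and that $c(g)=p^j$ with $j\ge1$. We construct a concentrated form in $A_{(r+1)k}$ with constant term $p^{j-1}$. Starting from Lemma \ref{l:eis} and repeating this $e$ times proves the proposition.

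Put $V=\Theta^k$ and
\[ s=g^r-p^{j(r-1)}gV^{r-1}\in A_{rk}. \]
This form is concentrated and $c(s)=0$, so $\const(s)=0$. Moreover, $s-g^r\in pA_{rk}$. By Lemma \ref{l:frob},
\[ \const(Ts)=0,\qquad Ts\equiv g,\qquad T(V^r)\equiv V. \]
The forms $g\cdot T(V^r)$ and $V\cdot Ts$ both have weight $(r+1)k$, and both are congruent to $gV$. Therefore
\[ g'=\frac{g\cdot T(V^r)-V\cdot Ts}{p}\in A_{(r+1)k}. \]
The form $g'$ is concentrated, and $c(g')=p^{j-1}c(T(V^r))$. Since $c(T(V^r))\equiv c(V)=1\pmod p$, this last factor is a unit, and we may divide by it.
\end{proof}

\subsection{Invariant forms}\label{ss:inv}
Let $D\subset\Delta$ be the stabilizer of the cusp $[x_\lambda]$. By (\ref{e:action}) and (\ref{e:law}), for each $h\in D$ there is a sign $\epsilon(h)$ such that $c(hf)=\epsilon(h)^kc(f)$ for all $k$ and all $f\in A_k$. Taking $f=\Theta$ shows that $\epsilon$ is a character. Define a twisted action of $D$ by
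\[ h*f=\epsilon(h)^k\,hf\qquad(f\in A_k). \]
This action respects products, commutes with $T$, leaves $c$ unchanged, and preserves concentrated forms. In this subsection, invariance refers to the twisted action.

If $h$ has $p$-power order, then $\epsilon(h)\equiv1\pmod p$. So for such $h$, the congruence $f\equiv g$ implies $h*f\equiv h*g$, even when the weights differ.

Put $w=1+(p-1)r$, an integer prime to $p$.

\begin{lemma}\label{l:inv}
If $P\subset D$ is a subgroup of order $p^a$, there is a $P$-invariant form $f\in A_{w^a}$ with $c(f)=1$.
\end{lemma}

\begin{proof}
For $a=0$, take $\Theta$. For $a>0$, choose a normal subgroup $P'\subset P$ of index $p$ and an element $h\in P\setminus P'$. By induction, there is a $P'$-invariant form $f_0\in A_{w^{a-1}}$ with $c(f_0)=1$. The forms $f_i=h^i*f_0$ are $P'$-invariant, and $f_p=f_0$. Put
\[ f'=f_0\cdot T\bigl((f_1\cdots f_{p-1})^r\bigr)\in A_{w^a}. \]
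This form is $P'$-invariant, and $f'\equiv f_0f_1\cdots f_{p-1}$ by Lemma \ref{l:frob}. The product on the right is fixed by $h$, so $h^i*f'\equiv f'$ for all $i$. Hence
\[ f=\frac1p\sum_{i=0}^{p-1}h^i*f' \]
lies in $A_{w^a}$. It is $P$-invariant, and $c(f)=c(f')\equiv1\pmod p$. Divide $f$ by this unit.
\end{proof}

Let $p^b$ be the largest power of $p$ dividing $|\Delta|$, and put
\begin{equation}\label{e:bound}
k_0=p^b\bigl(4(r+1)^e+w^b\bigr).
\end{equation}

\begin{prop}\label{p:inv}
For every $k\ge k_0$, there is a concentrated $D$-invariant form $f_\lambda\in A_k$ with $c(f_\lambda)=1$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $D$, of order $p^a\le p^b$. Take $g$ from Proposition \ref{p:sep} and $f$ from Lemma \ref{l:inv}. Since $p^a$ and $w^a$ are coprime, every integer that is at least $p^aw^a$ is a non-negative integer combination of them. So we can write
\[ k=p^a\bigl(4(r+1)^e+i\bigr)+jw^a,\qquad i,j\ge0. \]
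The form
\[ f'=f^j\prod_{h\in P}h*(g\,\Theta^i)\in A_k \]
is concentrated and $P$-invariant, and $c(f')=1$. As $[D:P]$ is a unit in $\cO$, we may take $f_\lambda=[D:P]^{-1}\sum_{h\in D/P}h*f'$.
\end{proof}

\subsection{Equivariant surjectivity of the constant term}\label{ss:surj}

\begin{theorem}\label{t:split}
For $k\ge k_0$, the map $\const\colon A_k\to C_k(K')$ has an $\cO[\Delta]$-linear section $\sigma$.
\end{theorem}

\begin{proof}
Choose one cusp $[x_\lambda]$ in each $\Delta$-orbit of $p$-unramified cusps of level $K'$. Let $D_\lambda$, $\epsilon_\lambda$ and $f_\lambda$ be as in \S\ref{ss:inv}, and put $\delta_\lambda=\const(f_\lambda)$. As $\lambda$ varies and $h$ runs over representatives of $\Delta/D_\lambda$, the function $h\delta_\lambda$ is supported on the single cusp $[x_\lambda h^{-1}]$, where its values are $\pm1$. Each $p$-unramified cusp occurs exactly once, so these functions form a basis of $C_k(K')$.

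Define $\sigma(h\delta_\lambda)=hf_\lambda$. This is a section of $\const$. It is equivariant because $D_\lambda$ acts on both $\delta_\lambda$ and $f_\lambda$ by the character $\epsilon_\lambda^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The section $\sigma$ carries $K_1(\fn)$-invariants to $K_1(\fn)$-invariants, and it commutes with $\A^*$. The $K_1(\fn)$-invariants of $A_k$ lie in $M_k(\fn,\cO)$ by Theorem \ref{t:qexp}(3). So $\sigma$ restricts to a $G^+_\fn$-equivariant section
\[ \sigma\colon C_{p,k}(\Zp)\otimes\cO\longrightarrow M_k(\fn,\Zp)\otimes\cO. \]
The ring $\cO$ has a $\Zp$-basis containing $1$, so there is a $\Zp$-linear map $\pi\colon\cO\to\Zp$ with $\pi(1)=1$. Then
\[ \sigma_0(\phi)=(1\otimes\pi)\bigl(\sigma(\phi\otimes1)\bigr) \]
defines an equivariant section over $\Zp$. This proves (1).

Given $R$ and $B$, compose $\sigma_0\otimes1$ with (\ref{e:bc}). The result is an $R[G^+_\fn]$-linear section of $\const_p\colon M_k(\fn,B)\to C_{p,k}(B)$. Any such section carries $C_{p,k}(B)^\psi$ into $M_k(\fn,B)^\psi$. This proves (2).
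\end{proof}

\subsection{Application to group ring forms}
Let $\cO'$ be the ring of integers of a finite extension of $\Q_p$, and let $R$ be any quotient of $\cO'[G^+_\fn]$. Write $\bpsi\colon G^+_\fn\to R^*$ for the canonical character.

\begin{corollary}
Let $k\ge k_0$. Every $\phi\in C_{p,k}(R)^{\bpsi}$ is the system of constant terms of a group ring valued form
\[ f_\phi\in\bigl(M_k(\fn,\Zp)\otimes R\bigr)^{\bpsi}. \]
The form $f_\phi$ can be chosen to depend linearly on $\phi$, compatibly with specialization along every homomorphism of $\Zp$-algebras $R\to R'$.
\end{corollary}

\begin{proof}
Take $f_\phi=(\sigma_0\otimes1)(\phi)$.
\end{proof}

\end{document}
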